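\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Non-isothermal nematic liquid crystals without defects]{Global Solutions without Defects to Non-isothermal Nematic Liquid Crystals in 2D and 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thermodynamically consistent flow of nematic liquid crystals on $\mathbb T^n$, $n=2,3$, with a unit director $d$ and a Frank coefficient $K_0+K_1\theta$ depending on the temperature $\theta$. For $K_1=0$ the director is known to blow up in finite time. We show that any $K_1>0$ prevents defects from forming as long as the temperature is bounded above: an estimate for the square of the entropy bounds $\nabla d$ in $L^4$, for data of any size and independently of the velocity. Under conditions on the coefficients as $\theta\to\infty$, which in three dimensions include a radiative heat loss, we construct global weak solutions whose director is H\"older continuous for all time. In two dimensions they conserve the total energy. We also exclude energy concentration in two dimensions for every Frank coefficient with nonvanishing derivative, while the temperature stays in a compact range.
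\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

On the torus $\Omega=\mathbb R^n/\mathbb Z^n$, $n=2,3$, we consider the following model of a heat-conducting nematic liquid crystal:
\begin{align}
&u_t+(u\cdot\nabla)u+\nabla p=\Div\big(S-K(\theta)\nabla d\odot\nabla d\big),\qquad\Div u=0,\label{1.1}\\
&\gamma(\theta)\dot d=\Div(K(\theta)\nabla d)+K(\theta)|\nabla d|^2d,\qquad|d|=1,\label{1.2}\\
&\theta\dot\eta=\Div(\kappa(\theta)\nabla\theta)+S:\nabla u+\gamma(\theta)|\dot d|^2-R(\theta).\label{1.3}
\end{align}
The unknowns are the velocity $u$, the pressure $p$, the director $d\in S^2$ and the temperature $\theta>0$. A dot stands for $\partial_t+u\cdot\nabla$, and
$$
S=\mu(\theta)(\nabla u+\nabla u^T),\qquad(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd,\qquad e=\tfrac12|\nabla d|^2 .
$$
The entropy $\eta$ and the internal energy $E$ are
$$
\eta=s(\theta)-K'(\theta)e,\qquad E=\epsilon(\theta)+(K(\theta)-\theta K'(\theta))e,
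$$
where $\theta s'=\epsilon'=c_v$ and $\epsilon(0)=0$. The viscosities $\mu,\gamma$, the conductivity $\kappa$ and the heat capacity $c_v$ are smooth positive functions on $[0,\infty)$, and $K$ is the Frank coefficient. The heat loss $R\ge0$ is smooth and vanishes near $\theta=0$. For $R=0$ this is the model of Hieber--Pr\"uss \cite[Section 2.3]{HP1} without Leslie stress; see also De Anna--Liu \cite{DL}. Put
$$
b=\nabla\log\theta,\quad\sigma=\kappa|b|^2+\frac{S:\nabla u+\gamma|\dot d|^2}{\theta},\quad\E=\int_\Omega\Big(\frac{|u|^2}2+E\Big)dx .
$$
Smooth solutions obey the two laws of thermodynamics in the form
\begin{equation}\label{laws}
\frac{d\E}{dt}=-\int_\Omega R\,dx,\qquad\dot\eta=\Div(\kappa b)+\sigma-\frac R\theta .
\end{equation}

The large data theory for a unit director has been developed for constant $K$. In the isothermal case, Lin--Lin--Wang \cite{LLW}, Hong \cite{Hong} and Hong--Xin \cite{HX} extended the method of Struwe \cite{Struwe} and obtained global weak solutions in two dimensions with finitely many singular times. Lin--Wang \cite{LW} treated three dimensions for directors in a hemisphere. Non-isothermal models with a penalized director were solved in \cite{FRS,FFRS}. Li--Xin \cite{LX} restored the constraint $|d|=1$ on $\mathbb T^2$. They studied (\ref{1.1})--(\ref{1.3}) with $K=\gamma=\kappa=c_v=1$ and $R=0$, and constructed global weak solutions whose energy may concentrate at finitely many times. Du--Li--Wang \cite{DLW} obtained a three-dimensional result, again in a hemisphere. For constant $K$ singularities do occur. Examples on bounded domains were given by Chang--Ding--Ye \cite{CDY} for the harmonic map flow, and by Huang--Lin--Liu--Wang \cite{HLLW} and Lai--Lin--Wang--Wei--Zhou \cite{LLWWZ} for the flow with fluid.

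In real materials $K$ depends on the temperature. For this case local strong solutions, and global ones near equilibrium, were obtained in \cite{HP1,HP2,DL}. We know of no global result for large data. The usual local energy argument meets a difficulty, because (\ref{1.2}) contains the drift $\nabla\log K(\theta)$, which the basic estimates bound only in $L^2$.

We show that this coupling works against the singularities. Our main assumptions are
\begin{equation}\label{aff}
K(\theta)=K_0+K_1\theta\quad\text{with }K_0,K_1>0,\qquad0\le\theta\kappa'(\theta)\le4\kappa(\theta).
\end{equation}
The sign of $K_1$ is the one required by thermodynamic stability on the whole range $\theta>0$. Indeed $\partial_\theta E>0$ for all $e$ forces $K$ to be concave, and a positive concave function on $(0,\infty)$ is nondecreasing. Frank coefficients proportional to $\theta$ arise for hard rods \cite{Straley}. The mechanism can be seen by counting scales. A distortion of size $\ell$ has entropy density of order $-K_1\ell^{-2}$. The flow only rearranges this density, and dissipation only raises it. Heat conduction lowers it at a rate of order $\ell^{-2}$. One therefore expects $\ell$ to shrink at most exponentially in time.

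We write $Q_T=\Omega\times(0,T)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and $f\simeq g$ means that $f/g$ lies between two positive constants. Integrals without a domain are taken over $\Omega$. For the existence theorem we assume
\begin{equation}\label{growth}
\mu\simeq1,\qquad\gamma\simeq1,\qquad c_v\simeq(1+\theta)^{-a}\quad\text{for some }a\in(0,\tfrac12),
\end{equation}
together with one of the following conditions:
\begin{itemize}
\item[(A)] $n=2$, $\kappa\simeq1+\theta$ and $R=0$;
\item[(B)] $n\in\{2,3\}$, $\kappa\simeq1$, and $R(\theta)\simeq\theta^2$ for large $\theta$.
\end{itemize}
Set $q=2-a$ in case (A), $q=2$ in case (B), and $r=\frac{2q}{q+1}\in(\frac65,\frac43]$. As in Feireisl--Novotn\'y \cite{FN}, the heat equation is expressed by an entropy inequality and a total energy balance.

\begin{definition}\label{def}
A triple $(u,d,\theta)$ with $\Div u=0$, $|d|=1$ and $\theta>0$ a.e.\ is a global weak solution with data $(u_0,d_0,\theta_0)$ if the following conditions hold.

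(i) For every finite $T$,
\begin{align*}
&u\in L^\infty(0,T;L^2)\cap L^r(0,T;W^{1,r}),\qquad d\in L^\infty(0,T;W^{1,4})\cap L^2(0,T;H^2),\\
&d_t\in L^r(Q_T),\qquad\theta\in L^q(Q_T),\qquad\log\theta\in L^2(0,T;H^1),\qquad\sigma\in L^1(Q_T).
\end{align*}

(ii) Equation (\ref{1.2}) holds in the sense of distributions, $d(0)=d_0$, and
$$
\int_0^\infty\!\!\!\int\big[u\cdot\varphi_t+(u\otimes u-S+K\nabla d\odot\nabla d):\nabla\varphi\big]+\int u_0\cdot\varphi(0)=0
$$
for all divergence free $\varphi\in C_c^\infty(\Omega\times[0,\infty))$.

(iii) For all nonnegative $\phi\in C_c^\infty(\Omega\times[0,\infty))$,
$$
\int_0^\infty\!\!\!\int\Big[\eta\phi_t+(\eta u-\kappa b)\cdot\nabla\phi+\Big(\sigma-\frac R\theta\Big)\phi\Big]+\int\eta_0\phi(0)\le0 .
$$

(iv) $\E(t)+\int_0^t\!\int R\le\E(0)$ for a.e.\ $t>0$.

Here $\eta_0$ and $\E(0)$ are computed from the data.
\end{definition}

A smooth weak solution satisfies (\ref{1.3}), since any excess entropy production in (iii) would violate (iv). We can now state the existence result.

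\begin{theorem}\label{thm1}
Assume (\ref{aff}), (\ref{growth}) and either (A) or (B). Let
$$
u_0\in L^2(\Omega),\quad\Div u_0=0,\quad d_0\in W^{1,4}(\Omega;S^2),\quad0<\theta_0\in L^1(\Omega),\quad\log\theta_0\in L^2(\Omega).
$$
Then (\ref{1.1})--(\ref{1.3}) has a global weak solution with these data. Its director is H\"older continuous on $\Omega\times[0,T]$ for every finite $T$. In case (A), $\E(t)=\E(0)$ for a.e.\ $t>0$.
\end{theorem}

\begin{remark}
(i) There is no smallness or hemisphere condition. By H\"older's inequality,
$$
\sup_{x\in\Omega,\ t\le T}\ \ell^{2-n}\int_{B_\ell(x)}|\nabla d(t)|^2\le C(T)\,\ell^{2-n/2}.
$$
Thus the director has no singular times of the kind allowed in \cite{LX}. Neither bubbles nor point defects appear, and $d(t)$ stays in the homotopy class of $d_0$.

(ii) Conditions (\ref{growth}), (A) and (B) concern only the limit $\theta\to\infty$. Any closed system satisfying (\ref{aff}) can be made to satisfy them by a change above an arbitrarily high temperature.
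\end{remark}

The absence of defects does not come from these conditions at infinity, as the next result shows.

\begin{theorem}\label{thm2}
Let $n\in\{2,3\}$ and $R=0$, and assume (\ref{aff}). Let $(u,d,\theta)$ be a smooth solution on $\Omega\times[0,T)$ along which $\kappa(\theta)+\gamma(\theta)\le\Gamma$ and $s(\theta)\le M$. Then, for all $t<T$,
$$
\int|\nabla d(t)|^4+\int_0^t\!\!\int|\nabla^2d|^2\le C\exp(Ct)\int\big(1+|\nabla d_0|^4+|M-s(\theta_0)|^2\big),
$$
where $C$ depends only on $K_0$, $K_1$, $\kappa(0)$ and $\Gamma$.
\end{theorem}

The hypotheses hold whenever $\theta$ is bounded above. For the constants $\gamma=\kappa=c_v=1$ of \cite{LX}, one can take $M=\log\sup\theta$. No norm of the velocity enters the estimate.

In thermotropic materials $K$ decreases with $\theta$ over the nematic range. In two dimensions we can treat this case as well.

\begin{theorem}\label{thm3}
Let $n=2$ and $R=0$. Let $K$ be smooth, with $K>0$ and $K'\ne0$ on a compact interval $I\subset(0,\infty)$. If $(u,d,\theta)$ is a smooth solution on $\Omega\times[0,T)$, $T<\infty$, and $\theta$ takes its values in $I$, then the family $\{|\nabla d(t)|^2\}_{t<T}$ is uniformly integrable. In particular,
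$$
\lim_{\ell\to0}\ \sup_{x\in\Omega,\ t<T}\int_{B_\ell(x)}|\nabla d(t)|^2=0 .
$$
\end{theorem}

\begin{remark}
We do not prove uniqueness, smoothness of $u$ and $\theta$, or an upper bound for $\theta$. Global existence remains open for constant $c_v$, and for $n=3$ with $R=0$. In these cases we obtain only the a priori estimates of Theorems \ref{thm2} and \ref{thm3}.
\end{remark}

To prove Theorem \ref{thm2}, we test the entropy equation with the entropy itself. The convection term then drops out, as it does for the generalized entropies of gas dynamics \cite{Harten}. What remains is, to leading order,
$$
K_1\int\kappa\,(\nabla e\cdot b-e|b|^2).
$$
Both terms are critical, and there is no small parameter. The main point is that the director equation makes their sum \emph{negative definite}, up to a null Lagrangian and terms that can be absorbed. This is an algebraic condition of Cordes type, and we verify it for $n\le3$. Theorem \ref{thm1} needs approximations which respect both this structure and the energy balance. We use an implicit time discretization, in which the constraint is imposed at the midpoint as in Bartels--Prohl \cite{BP}, and solve each step by degree theory.

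Other couplings are known to suppress bubbling in the harmonic map flow on surfaces; see Buzano--Rupflin \cite{BR} and Park \cite{Park}. There the metric of the domain evolves, and the mechanism is different.

Section \ref{sec2} contains the inequalities that we need. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec3}. The scheme is solved in Section \ref{sec4} and estimated uniformly in Section \ref{sec5}. Section \ref{sec6} completes the proof of Theorem \ref{thm1}.

\section{Preliminaries}\label{sec2}

In the first three lemmas $d:\Omega\to\mathbb R^3$ and $\theta:\Omega\to(0,\infty)$ are smooth, and $\kappa=\kappa(\theta)$. We write
$$
\D=\int\kappa\,(|\nabla^2d|^2+e|b|^2).
$$

\begin{lemma}\label{key}
Let $n\in\{2,3\}$ and $0\le\theta\kappa'\le4\kappa$. Let $\rho:\Omega\to[0,1]$ be measurable and $g=\Delta d+\rho(b\cdot\nabla)d$. There are absolute constants $c_0,C_0>0$ such that
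$$
\int\kappa\,(\nabla e\cdot b-e|b|^2)+c_0\D\le C_0\int\kappa|g|^2 .
$$
\end{lemma}

\begin{proof}
Every term is a sum over the components of $d$, so we may assume that $d$ is scalar. Put $\xi=\nabla d$, $H=\nabla^2d$, $t=\tr H$ and $k=\theta\kappa'/\kappa\in[0,4]$. Since $\nabla\kappa=k\kappa b$,
$$
\Div\big(\kappa(H\xi-t\xi)\big)=\kappa\big[|H|^2-t^2+k\,b\cdot(H\xi-t\xi)\big].
$$
Therefore $2\int\kappa(e|b|^2-\nabla e\cdot b)=\int\kappa Q$, where
$$
Q=|\xi|^2|b|^2-2H\xi\cdot b+|H|^2-t^2+k\,b\cdot(H\xi-t\xi).
$$
At a given point, rotate the coordinates so that $\xi=(|\xi|,0,\dots,0)$, and put $z=|\xi|b$. Then $Q$ is a quadratic form in $(H,z)$, and $g=t+\rho z_1$.

Suppose first that $g=0$. Let $H'=(H_{ij})_{i,j\ge2}$ and $y=H_{11}-t=-\tr H'$. Substituting $t=-\rho z_1$ gives
\begin{align*}
Q={}&\sum_{j\ge2}\big[z_j^2-(2-k)H_{1j}z_j+2H_{1j}^2\big]\\
&+\big[(1+2\rho)z_1^2-(2+2\rho-k)yz_1+\tfrac32y^2\big]+\big(|H'|^2-\tfrac12y^2\big).
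\end{align*}
The last term is nonnegative because $n\le3$. The forms in square brackets are positive definite, because $(2-k)^2<8$ and
$$
(2+2\rho-k)^2\le4(1+\rho)^2\le4+12\rho<6(1+2\rho).
$$
If $Q=0$, then $z$, $y$ and $H_{1j}$ ($j\ge2$) vanish, and hence so do $H'$, $t$ and $H_{11}$. As $(\rho,k)$ ranges over a compact set, $Q\ge c(|H|^2+|z|^2)$ with an absolute $c>0$.

In general we apply this to $H-\frac gnI$ and use Young's inequality. This yields $Q\ge\frac c2(|H|^2+|z|^2)-Cg^2$. Since $|z|^2=2e|b|^2$, the lemma follows.
\end{proof}

The next lemma replaces Lemma \ref{key} in the proof of Theorem \ref{thm3}.

\begin{lemma}\label{log}
If $n=2$ and $L\ge2$, then
$$
\int_{\{e\le L\}}\frac{|\nabla^2d|^2}{1+e}\le C\log L\int\frac{|\Delta d|^2}{1+e}.
$$
\end{lemma}

\begin{proof}
Let $\partial=\frac12(\partial_1-i\partial_2)$, $F=\partial d$ and $y=|F|^2=e/2$. Then $\bar\partial F=\frac14\Delta d$ and $|\nabla^2d|^2=8(|\partial F|^2+|\bar\partial F|^2)$. For a smooth real function $\Psi=\Psi(y)$, we integrate $\bar\partial(\Psi\bar F\cdot\partial F)-\partial(\Psi\bar F\cdot\bar\partial F)$ over $\Omega$ and find
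$$
\int\big(\Psi|\partial F|^2+\Psi'|\bar F\cdot\partial F|^2\big)=\int\big(\Psi|\bar\partial F|^2+\Psi'|\bar F\cdot\bar\partial F|^2\big).
$$
Choose $y\Psi(y)=\log\frac{1+y}{1+y/L}$. This function is concave and vanishes at $0$, so $\Psi'\le0$. Hence
$$
\int(y\Psi)'|\partial F|^2\le\int\Psi|\bar\partial F|^2 .
$$
Now $\Psi\le\min\{1,y^{-1}\log L\}$. Also $(y\Psi)'=\frac{L-1}{(1+y)(L+y)}$ is positive, and is at least $\frac1{4(1+y)}$ for $y\le L$. This gives the claim.
\end{proof}

\begin{lemma}\label{osc}
Let $0\le\theta\kappa'\le4\kappa$, and let $\phi$ be smooth with $\|d-\phi\|_\infty\le\nu$. Then
$$
\int\kappa|\nabla d|^4\le C\nu^2\D+C\int\kappa|\nabla\phi|^4 .
$$
\end{lemma}

\begin{proof}
Integration by parts gives
$$
\int\kappa|\nabla d|^4=\int\kappa|\nabla d|^2\nabla d:\nabla\phi-\int(d-\phi)\cdot\Div(\kappa|\nabla d|^2\nabla d).
$$
The divergence is bounded by $C\kappa|\nabla d|^2(|\nabla^2d|+|b||\nabla d|)$. Now apply Young's inequality.
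\end{proof}

Finally, we recall a compactness criterion.

\begin{lemma}[{Simon \cite[Theorem 5]{Simon}}]\label{simon}
Let $Z_1\hookrightarrow\hookrightarrow Z_2\hookrightarrow Z_3$ be Banach spaces. A bounded subset of $L^1(0,T;Z_1)$ whose time translations are equicontinuous in $L^1(Z_3)$ is relatively compact in $L^1(0,T;Z_2)$.
\end{lemma}

The equicontinuity holds if the functions have uniformly bounded variation in time with values in $Z_3$.

\section{A priori estimates}\label{sec3}

We state the main inequality at a fixed time, so that it also applies to the discrete equations.

\begin{proposition}\label{basic}
Assume (\ref{aff}). Let $d$ and $\theta>0$ be smooth, with $s(\theta)\le M$ and $\kappa\gamma\le\Gamma_1(1+\theta)$ on $\Omega$. Suppose that for some functions $v$, $g_0$, $f\ge0$ and $\rho\in[0,1]$,
\begin{equation}\label{gbound}
|\Delta d+\rho(b\cdot\nabla)d|\le3\Big(e+\frac{\gamma|v|}K\Big)+g_0 .
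\end{equation}
Put $w=K_1e+M-s(\theta)$ and $\sigma=\kappa|b|^2+(\gamma|v|^2+f)/\theta$. There are constants $A\ge2$ and $c,C>0$, depending only on $K_0$, $K_1$ and $\Gamma_1$, such that
$$
-\int(w+A)\big(\Div(\kappa b)+\sigma\big)+c\D+\int\sigma\le C\int\kappa(e^2+g_0^2).
$$
\end{proposition}

\begin{proof}
We have $\nabla w=K_1\nabla e-c_vb$ and $w\ge K_1e$. Integrating by parts and using Lemma \ref{key}, we get
\begin{align*}
-\int(w+A)\big(\Div(\kappa b)+\sigma\big)&\le K_1\int\kappa(\nabla e\cdot b-e|b|^2)-A\int\sigma\\
&\le-K_1c_0\D+C\int\kappa\Big(e^2+g_0^2+\frac{\gamma^2|v|^2}{K^2}\Big)-A\int\sigma .
\end{align*}
Since $\kappa\gamma\theta\le CK^2$, we have $\kappa\gamma^2|v|^2/K^2\le C\sigma$. It remains to take $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Dividing (\ref{1.2}) by $K$ gives (\ref{gbound}) with $v=\dot d$, $\rho=K_1\theta/K$ and $g_0=0$. By (\ref{laws}), the function $w=M-\eta$ satisfies $\dot w=-\Div(\kappa b)-\sigma$. Let $Y=\int(w+A)^2$. Since $\Div u=0$, Proposition \ref{basic} with $f=S:\nabla u$ yields
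$$
\frac12\frac{dY}{dt}+c\D\le C\Gamma\int e^2\le CY .
$$
We conclude by Gronwall's inequality, using $w\ge K_1e$ and $\kappa\ge\kappa(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first claim that
\begin{equation}\label{3.2}
\sup_{t<T}\int e+\int_0^T\!\!\int\sigma<\infty .
\end{equation}
If $K'>0$, then $\eta\le C-ce$, and the claim follows from $\frac d{dt}\int\eta=\int\sigma$. If $K'<0$, then $K-\theta K'\ge c$, so conservation of energy bounds $\int e$. This bounds $\int\eta$, and hence $\int_0^T\!\int\sigma$.

Let $w=M-\operatorname{sgn}(K')\eta$, with $M$ so large that $w\simeq1+e$. Then
$$
\dot w=\pm\big(\Div(\kappa b)+\sigma\big),\qquad\frac{|\nabla w|^2}{w^2}\le C\Big(\frac{|\nabla^2d|^2}{1+e}+|b|^2\Big).
$$
By (\ref{1.2}), $|\Delta d|^2\le C(1+e)(\sigma+e)$. For large $L$, Lemma \ref{log} therefore gives
$$
\int_{\{w\le L^2\}}\frac{|\nabla w|^2}{w^2}\le C\log L\int(\sigma+e).
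$$
Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define $\beta$ by $\beta(0)=0$ and $\beta'(y)=\chi(\log y/\log L)$. Then
$$
\frac d{dt}\int\beta(w)\le\int\sigma+\frac C{\log L}\int_{\{w\le L^2\}}\frac{|\nabla w|}w|b|\le\int\sigma+\frac C{\sqrt{\log L}}\int(\sigma+e).
$$
Fix $t_0<T$. For large $L$ we have $w\le L$ on $\Omega\times[0,t_0]$, so $\beta(w)=0$ there. Since $\beta(y)\ge(y-L^2)_+$, (\ref{3.2}) implies
$$
\limsup_{L\to\infty}\ \sup_{t<T}\int(w(t)-L^2)_+\le\int_{t_0}^T\!\!\int\sigma .
$$
Letting $t_0\to T$ proves the uniform integrability of $w$, and hence of $e$.
\end{proof}

\section{Time discretization scheme}\label{sec4}

From now on the hypotheses of Theorem \ref{thm1} are in force. By (\ref{growth}) we can normalize $s(\theta)=-\int_\theta^\infty c_v(y)y^{-1}dy$. Then $s$ maps $(0,\infty)$ increasingly onto $(-\infty,0)$, and $s\simeq\log\theta$ near $0$. We take $M=0$, so that $w=-\eta=K_1e-s(\theta)>0$.

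Fix an integer $N\ge2$. In case (B) let $\kappa_N=\kappa$ and $R_N=R$. In case (A) choose a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and define
$$
\kappa_N(0)=\kappa(0),\qquad\frac{\kappa_N'}{\kappa_N}=\zeta\Big(\frac\theta N\Big)\frac{\kappa'}\kappa,\qquad R_N=N^{-a}(1-\zeta(\theta))\theta^2 .
$$
Then $\kappa_N\simeq1+\min\{\theta,N\}$ uniformly in $N$. In both cases $(\kappa_N,R_N)$ satisfies (B), with constants depending on $N$. Uniformly in $N$ we have
\begin{equation}\label{unif}
0\le\theta\kappa_N'\le4\kappa_N,\qquad\kappa_N\gamma\le\Gamma_1(1+\theta),\qquad(R_N/\theta)^2\le CR_N .
\end{equation}
In this section and the next we drop the index $N$ from $\kappa_N$ and $R_N$. We fix $A$ as in Proposition \ref{basic} and put $Y=\int(w+A)^2\ge4$.

Let $V_N$ be the space of divergence free trigonometric polynomials of degree at most $N$, and $P_N$ the orthogonal projection of $L^2$ onto it. One step of length $h$ starts from a smooth state $(\bar u,\bar d,\bar\theta)$, with $\bar u\in V_N$, $|\bar d|=1$ and $\bar\theta>0$. Bars mark quantities computed from this state. Let $X$ be the time $h$ flow map of the field $\bar u$, which preserves volume, and put
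$$
\tilde d=\bar d\circ X^{-1},\qquad\tilde w=\bar w\circ X^{-1},\qquad\tilde G=\nabla\tilde d\odot\nabla\tilde d,\qquad\tilde e=\tfrac12|\nabla\tilde d|^2 .
$$
We are also given a number $\delta\ge0$, which will be used to return lost energy as heat. For the unknown pair $(d,\theta)$ write
\begin{gather*}
z=d-\tilde d,\qquad v=z/h,\qquad m=\tfrac12(d+\tilde d),\qquad\hat S=\mu(\theta)(\nabla\bar u+\nabla\bar u^T),\\
f=\hat S:\nabla\bar u+\delta/h,\qquad\sigma=\kappa|b|^2+(\gamma|v|^2+f)/\theta .
\end{gather*}
All coefficients are evaluated at the new temperature $\theta$. The new state is determined by
\begin{align}
&\gamma v=\Div(K\nabla d)+\lambda m,\qquad|d|=1,\label{4.1}\\
&(w-\tilde w)/h=-\Div(\kappa b)-\sigma+R/\theta,\label{4.2}\\
&u=\bar u+hP_N\Div(\hat S-K\tilde G-\bar u\otimes\bar u),\label{4.3}
\end{align}
where $\lambda$ is a scalar multiplier. Below, $C_*$ denotes constants which may depend on $N$ and on the number $B$ in the next statement. The constants $c$ and $C$ are independent of $N$, $B$ and $h$.

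\begin{proposition}\label{step}
Given $N$, $B\ge1$ and $\nu\in(0,\frac14]$, there is $h_0>0$ with the following property. If $h\le h_0$ and
$$
\bar\E+\delta+\bar Y+h\|\nabla^2\bar d\|_2^2\le B,
$$
then (\ref{4.1})--(\ref{4.3}) has a smooth solution with $\theta>0$ and $\|z\|_\infty<\nu$. It satisfies
\begin{align}
&\E+(1-C_*h)\,h\int R\le\bar\E+\delta+C_*h^2,\label{E}\\
&Y-\bar Y+ch\Big(\D+\int\sigma\Big)\le Ch\int\kappa e^2+Ch\Big(Y+\int R\Big).\label{Y}
\end{align}
\end{proposition}

\begin{proof}
All norms on $V_N$ are equivalent, so $X^{\pm1}$ differ from the identity by at most $C_*h$ in $C^2$. In particular $\|\nabla\tilde d\|_4+h\|\nabla^2\tilde d\|_2^2\le C_*$.

For $\tau\in[0,1]$ put $K_\tau=\tau K+1-\tau$ and $F=\tau\gamma v+(1-\tau)(z+\Delta\tilde d)$. We replace (\ref{4.1}) by the unconstrained equation
\begin{equation}\label{4.4}
F-\Div(K_\tau\nabla d)=\lambda m,\qquad\lambda=\frac{K_\tau|\nabla d|^2+d\cdot F+1-|d|^2}{m\cdot d},
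\end{equation}
and consider smooth solutions of (\ref{4.4}), (\ref{4.2}) with $\|z\|_\infty\le\nu$. For these, $m\cdot d\ge\frac58$. The scalar product of (\ref{4.4}) with $d$ is
$$
-\tfrac12\Div(K_\tau\nabla|d|^2)+|d|^2-1=0 .
$$
Hence $|d|=1$ and $m\cdot z=0$. For $\tau=1$ we recover (\ref{4.1}). With $\Phi=\int_0^\theta\kappa(y)dy$, equation (\ref{4.2}) multiplied by $\theta$ reads
\begin{equation}\label{4.5}
-\Delta\Phi=\mathcal F:=\theta\,(K_1e-s(\theta)-\tilde w)/h+\gamma|v|^2+f-R .
\end{equation}

\textbf{Step 1. The energy.} Testing (\ref{4.4}) with $z$ gives
$$
\tau\Big(h\int\gamma|v|^2+\int K\nabla d:\nabla z\Big)+(1-\tau)\|z\|_{H^1}^2=0 .
$$
Thus $z=0$ if $\tau=0$, and for every $\tau$
\begin{equation}\label{4.6}
\int K(e-\tilde e)\le\int K\nabla d:\nabla z\le-h\int\gamma|v|^2 .
\end{equation}
Let $\theta'=\bar\theta\circ X^{-1}$ and $e'=\bar e\circ X^{-1}$. Since $\epsilon'=\theta s'$, we have $\epsilon(\theta)-\epsilon(\theta')\le\theta(s(\theta)-s(\theta'))$. Using the integral of (\ref{4.5}), we obtain
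$$
\int(E-\bar E)\le\int\big[K(e-e')-\theta(w-\tilde w)\big]=\int K(e-e')+h\int(\gamma|v|^2+f-R).
$$
The chain rule gives $|e'-\tilde e-h\tilde G:\nabla\bar u|\le C_*h^2\tilde e$. Together with (\ref{4.6}), this yields
\begin{equation}\label{4.7}
\int E+h\int R\le\int\bar E+\delta+h\int(\hat S-K\tilde G):\nabla\bar u+C_*h^2\int K\tilde e .
\end{equation}
Now $\int K\tilde e\le C_*(1+\|\theta\|_2)$ and $\|\theta\|_2^2\le C_*(1+\int R)$. Hence
\begin{equation}\label{4.8}
h\int R+h\|\theta\|_2^2\le C_* .
\end{equation}
By (\ref{4.3}), $\|u-\bar u\|_2\le C_*h(1+\|\theta\|_2)$ and
$$
\tfrac12\|u\|_2^2=\tfrac12\|\bar u\|_2^2-h\int(\hat S-K\tilde G):\nabla\bar u+\tfrac12\|u-\bar u\|_2^2 .
$$
Adding this to (\ref{4.7}) proves (\ref{E}).

\textbf{Step 2. The square of the entropy.} Dividing (\ref{4.4}) by $K_\tau$ gives (\ref{gbound}), with
$$
\rho=\tau K_1\theta/K_\tau,\qquad g_0=3(1-\tau)K_\tau^{-1}|z+\Delta\tilde d| .
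$$
Multiply (\ref{4.2}) by $2h(w+A)$ and use $2(w+A)(w-\tilde w)\ge(w+A)^2-(\tilde w+A)^2$. Proposition \ref{basic} and (\ref{unif}) give (\ref{Y}), with the extra term $Ch\int\kappa g_0^2$ on the right. This term vanishes for $\tau=1$, and it is always at most $C_*$. Since $\int\kappa e^2\le C_*Y$, it follows from (\ref{4.8}) that, for small $h$,
$$
Y+h\|\nabla^2d\|_2^2+h\int\sigma\le C_* .
$$
Consequently $\|\nabla z\|_4\le C_*$ and
$$
\|z\|_1\le C\Big(h\int\sigma\Big)^{1/2}\Big(h\int\theta\Big)^{1/2}\le C_*h^{1/4}.
$$
As $n<4$, interpolation gives $\|z\|_\infty\le\nu/2$ if $h_0$ is small enough.

\textbf{Step 3. Bounds for fixed $h$.} Here the bounds may depend on $h$ and on the given state, but not on $\tau$. We know that $\theta\simeq\Phi$ is bounded in $L^2$ and that $\nabla d$ is bounded in $H^1\subset L^6$. Moreover $|\mathcal F|$ is at most a multiple of $1+(1+e+\theta)\Phi$. The potential $1+e+\theta$ is bounded in $L^2$ and $2>n/2$, so Moser's iteration bounds $\Phi$ in $L^\infty$. Then $\Delta\Phi$ is bounded in $L^3$, and $\nabla\theta$ in every $L^p$, $p<\infty$. By (\ref{4.4}), $\Delta d$ is bounded in $L^3$. One more application of the $L^p$ theory bounds $d$ and $\Phi$ in every $W^{2,p}$. At a minimum point of $\Phi$ we have $\mathcal F\le0$, so $-s(\theta)\le\tilde w+hR/\theta$ there. This bounds $\theta$ away from zero.

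\textbf{Step 4. The degree.} Let $\mathcal O$ be the set of pairs $(z,\Phi)\in C^1(\Omega;\mathbb R^3)\times C^1(\Omega)$ with
$$
\|z\|_\infty<\nu,\qquad\min\Phi>1/L,\qquad\|z\|_{C^1}+\|\Phi\|_{C^1}<L .
$$
Solving (\ref{4.4}) for $\Delta z$, we write (\ref{4.4}) and (\ref{4.5}) as $(z,\Phi)=(1-\Delta)^{-1}\mathcal N_\tau(z,\Phi)$, where $\mathcal N_\tau$ involves only first derivatives of the unknowns. This is a compact homotopy on $\overline{\mathcal O}$. Its fixed points are smooth by Schauder theory. By Steps 2 and 3, none lies on $\partial\mathcal O$ if $L$ is large.

At $\tau=0$, equation (\ref{4.4}) does not involve $\Phi$, and its only solution is $z=0$. For $z=0$, the function $\mathcal F$ is positive for small $\theta$ and negative for large $\theta$, uniformly in $x$. So we may deform $\mathcal F$ linearly into $1-\Phi$. The maximum principle and the $L^p$ theory keep the solutions away from $\partial\mathcal O$, after enlarging $L$. At the end the only solution is $(z,\Phi)=(0,1)$.

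This solution is nondegenerate. The linearized equation for $\Phi$ is given by $1-\Delta$, and the one for $z$ is
$$
\xi-\Delta\xi=(2\nabla\tilde d:\nabla\xi+\xi\cdot\Delta\tilde d-\tilde d\cdot\xi)\,\tilde d .
$$
The scalar product with $\tilde d$ gives $(2-\Delta)(\tilde d\cdot\xi)=0$, so $\tilde d\cdot\xi=0$. Testing with $\xi$ then gives $\xi=0$. The Leray--Schauder degree is therefore $\pm1$, and a solution exists for $\tau=1$.
\end{proof}

\section{Uniform estimates}\label{sec5}

For each $N$, let $u^0=P_Nu_0$, and choose smooth $d^0:\Omega\to S^2$ and $\theta^0>0$ so that, as $N\to\infty$,
$$
d^0\to d_0\text{ in }W^{1,4},\qquad\theta^0\to\theta_0\text{ in }L^1,\qquad\log\theta^0\to\log\theta_0\text{ in }L^2 .
$$
For $d^0$ one mollifies and projects, which is possible because $d_0$ is continuous. For $\theta^0$ one truncates and mollifies. Then $\E^0\to\E(0)$ and $w^0\to-\eta_0$ in $L^2$.

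We define $(u^j,d^j,\theta^j)$ from the state at step $j-1$ by Proposition \ref{step}, with
$$
\delta^j=(\E^0-\E^{j-1})_+\ \text{ in case (A)},\qquad\delta^j=0\ \text{ in case (B)} .
$$
We take $\nu=\min\{\nu_0,1/N\}$, where $\nu_0\le\frac14$ is fixed below, and write $R^j=R(\theta^j)$.

\begin{proposition}\label{bounds}
There is a function $C(T)$, independent of $N$, with the following property. For each $N$ and all sufficiently small $h$, the scheme is solvable for $jh\le N$, and for $T\le N$
\begin{equation}\label{5.1}
\max_{jh\le T}(\E^j+Y^j)+\sum_{0<jh\le T}\Big[\delta^j+h\D^j+h\int(\sigma^j+R^j)\Big]\le C(T).
\end{equation}
Moreover $\E^j\le\E^0+1/N$, and in case (B)
\begin{equation}\label{5.2}
\E^j+\Big(1-\frac1N\Big)h\sum_{i=1}^j\int R^i\le\E^0+\frac1N .
\end{equation}
\end{proposition}

\begin{proof}
We show that (\ref{5.1}) holds up to step $J$, with $C(T)$ independent of $N$, $B$ and $h$, whenever Proposition \ref{step} applies at the first $J$ steps and $h$ is small in terms of $N$ and $B$. We then take $B$ large compared with $C(N)$, and $h$ so small that also $h\|\nabla^2d^0\|_2^2\le1$. With this choice (\ref{5.1}) implies the hypothesis of Proposition \ref{step} at step $J+1$, and the result follows by induction. All sums below run over $j\le J$, and $Jh\le T$.

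\textbf{Step 1. Energy and entropy.} Let $C_*Nh\le1/N$. In case (B), summing (\ref{E}) gives (\ref{5.2}). In case (A) we have $\E^{j-1}+\delta^j=\max\{\E^0,\E^{j-1}\}$, so (\ref{E}) gives $\E^j\le\E^0+1/N$. In both cases
$$
h\sum\int R^j\le C+2\sum\delta^j .
$$
Since $\int\epsilon(\theta^j)\le C$, we have $\theta^j\le C$ on a set of measure at least $\frac12$. Therefore $h\int\sigma^j\ge\delta^j\int1/\theta^j\ge c\,\delta^j$. Integrating (\ref{4.2}), summing and using (\ref{unif}), we find
$$
h\sum\int\sigma^j\le\int w^0+Ch\sum\int\sqrt{R^j} .
$$
These three inequalities and Young's inequality yield
\begin{equation}\label{5.3}
\sum\delta^j+h\sum\alpha^j\le C(1+T),\qquad\text{where }\alpha^j=1+\int(\sigma^j+R^j).
\end{equation}

\textbf{Step 2. The bound for $Y^j$.} In case (B), $\int\kappa e^2\le CY$. So (\ref{5.1}) follows from (\ref{Y}), (\ref{5.3}) and the discrete Gronwall inequality.

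In case (A), write $\bar Y=Y^{j-1}$ and $\kappa=\kappa(\theta^j)$. We have $\|\nabla\tilde d\|_4^4\le C\bar Y$. Let $\phi$ be the mollification of $\tilde d$ at scale $c\nu_0^2\bar Y^{-1/2}$. Morrey's inequality and $|\tilde d|=1$ give
$$
\|d^j-\phi\|_\infty\le2\nu_0,\qquad\|\nabla\phi\|_4^4\le C\bar Y,\qquad\|\nabla\phi\|_\infty^4\le C\nu_0^{-8}\bar Y^2 .
$$
Fix $\nu_0$ so small that the term $C\nu_0^2\D^j$ from Lemma \ref{osc} is absorbed in (\ref{Y}).

Since $|\nabla\sqrt\kappa|^2\le4\kappa|b|^2$, and $\kappa\le C$ on half of $\Omega$, Poincar\'e's inequality gives $\|\sqrt\kappa\|_{H^1}^2\le C\alpha^j$. In two dimensions $\|g\|_{2p}^2\le Cp\|g\|_{H^1}^2$ for all $p\ge1$. Taking $p=\log\bar Y$, we obtain
$$
\int\kappa|\nabla\phi|^4\le Cp\,\alpha^j\,\bar Y^{1-1/p}\,\bar Y^{2/p}\le C\alpha^j\bar Y\log\bar Y .
$$
Thus (\ref{Y}) becomes
\begin{equation}\label{5.4}
(1-Ch)Y^j+ch\D^j\le Y^{j-1}\big(1+Ch\alpha^j\log Y^{j-1}\big).
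\end{equation}
It follows that $\log Y^j\le(1+Ch\alpha^j)\log Y^{j-1}$. By (\ref{5.3}) this bounds $Y^j$. Summing (\ref{5.4}) then bounds $h\sum\D^j$.
\end{proof}

\section{The limit $N\to\infty$ and the global existence}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1}]
For each $N$ choose $h\le1/N$ as in Proposition \ref{bounds}, with $N/h$ an integer and with $C_*h\le1/N$ for every constant $C_*$ that occurs. For $t\in((j-1)h,jh]$, let $u_N(t)=u^j$ and $\bar u_N(t)=u^{j-1}$, and let $\partial^hu_N=(u_N-\bar u_N)/h$. We use the same notation for the other quantities. All bounds below are on $Q_T$, for fixed $T$, and are uniform in $N$. A diagonal subsequence serves for all $T$.

\textbf{Step 1. Integrability.} By (\ref{5.1}), $\nabla d_N$ and $\nabla\tilde d_N$ are bounded in $L^\infty(L^4)\cap L^2(H^1)$. Hence they are bounded in $L^6(Q_T)$ if $n=2$, and in $L^{14/3}(Q_T)$ if $n=3$.

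Next, $\theta_N$ is bounded in $L^q(Q_T)$. In case (B) this follows from the bound on $R$. In case (A), the function $g=\sqrt{\kappa_N(\theta_N)}$ is bounded in $L^2(H^1)$ and, by the energy, in $L^\infty(L^{2-2a})$. The Gagliardo--Nirenberg inequality
$$
\int g^{4-2a}\le C\|g\|_{H^1}^2\int g^{2-2a}
$$
bounds $\min\{\theta_N,N\}$ in $L^{2-a}(Q_T)$. On the set $\{\theta_N>N\}$ we have $\theta_N^{2-a}\le R_N(\theta_N)$, which is bounded in $L^1$.

Since $\frac1{2-a}+\frac13<1$ and $\frac12+\frac37<1$, the functions $K|\nabla d_N|^2$ and $K\tilde G_N$ are bounded in $L^p(Q_T)$ for some $p>1$.

The bounds on $\sigma_N$ and $\theta_N$ show that $v_N$, $\kappa_Nb_N$ and $\nabla\bar u_N+\nabla\bar u_N^T$ are bounded in $L^r(Q_T)$. By Korn's inequality, $\bar u_N$ is bounded in $L^r(W^{1,r})$. Finally, $\log\theta_N$ is bounded in $L^2(H^1)$, the function $w_N$ is bounded in $L^\infty(L^2)$, and $\nabla w_N=K_1\nabla e_N-c_vb_N$ is bounded in $L^2(L^{4/3})$.

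\textbf{Step 2. Compactness.} For a smooth function $\varphi$,
$$
|\varphi\circ X-\varphi-h\bar u\cdot\nabla\varphi|\le C_*h^2\|\varphi\|_{C^2}.
$$
As $X$ preserves volume, the definition of $v$ and (\ref{4.2}) give
\begin{align}
&\partial^hd_N+(\bar u_N\cdot\nabla)\bar d_N=v_N+o(1),\label{6.1}\\
&\partial^hw_N+\Div(\bar w_N\bar u_N)=-\Div(\kappa_Nb_N)-\sigma_N+R_N/\theta_N+o(1),\label{6.2}
\end{align}
where $o(1)\to0$ in $L^\infty(0,T;H^{-4})$. Together with (\ref{4.3}), this bounds $\partial^hu_N$, $\partial^hd_N$ and $\partial^hw_N$ in $L^1(0,T;H^{-4})$.

The embedding $W^{1,r}\subset L^2$ is compact because $r>\frac65$. By Lemma \ref{simon} and the bounds above, a subsequence satisfies
$$
u_N\to u\text{ in }L^2(Q_T),\qquad d_N\to d\text{ in }L^2(0,T;H^1),\qquad w_N\to w\text{ in }L^1(Q_T),
$$
and $u_N$, $d_N$, $\nabla d_N$, $w_N$ converge almost everywhere. The barred functions are time translates, so they have the same limits. Since $\|z_N\|_\infty\le1/N$ and $\|\nabla z_N\|_2^2\le\|z_N\|_2\|\Delta z_N\|_2$, we also have $\nabla\tilde d_N\to\nabla d$ in $L^2(Q_T)$.

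It follows that $s(\theta_N)=K_1e_N-w_N$ has a finite limit almost everywhere. Hence $\theta_N\to\theta\in(0,\infty]$ almost everywhere. By Step 1, $\theta\in L^q(Q_T)$ and $\theta_N\to\theta$ in $L^p(Q_T)$ for $p<q$. In particular $w=-\eta$.

\textbf{Step 3. The director and momentum equations.} By Vitali's theorem, $K\nabla d_N$, $K|\nabla d_N|^2$ and $K\tilde G_N$ converge in $L^1(Q_T)$ to $K\nabla d$, $K|\nabla d|^2$ and $K\nabla d\odot\nabla d$. From (\ref{6.1}) we get $v_N\rightharpoonup\dot d$ in $L^r(Q_T)$ and $d(0)=d_0$. Since $(u\cdot\nabla)d\in L^\infty(L^{4/3})$, also $d_t\in L^r(Q_T)$.

The multiplier in (\ref{4.1}) is
$$
\lambda_N=\frac{K|\nabla d_N|^2+\frac12\gamma\,z_N\cdot v_N}{1-\frac14|z_N|^2},
$$
so $\lambda_Nm_N\to K|\nabla d|^2d$ in $L^1(Q_T)$. Thus (\ref{4.1}) passes to (\ref{1.2}). Likewise $\hat S_N\rightharpoonup S$ in $L^r(Q_T)$. Testing (\ref{4.3}) with functions that are trigonometric polynomials in $x$, summing by parts in time and using density, we obtain the identity in Definition \ref{def}(ii).

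\textbf{Step 4. Entropy and energy.} The sequences
$$
\sqrt{\kappa_N}\,b_N,\qquad\sqrt{\gamma/\theta_N}\,v_N,\qquad\sqrt{\mu/(2\theta_N)}\,(\nabla\bar u_N+\nabla\bar u_N^T)
$$
are bounded in $L^2(Q_T)$, and the sum of their squares is at most $\sigma_N$. Each is the product of a factor converging almost everywhere and a weakly convergent factor. By Egorov's theorem, their weak limits are the same expressions in $(u,d,\theta)$. Therefore
$$
\iint\sigma\phi\le\liminf_{N\to\infty}\iint\sigma_N\phi\qquad\text{for }\phi\ge0 .
$$
In the same way $\kappa_Nb_N\rightharpoonup\kappa b$. Also $\bar w_N\bar u_N\rightharpoonup wu$ in $L^1(Q_T)$. The functions $R_N/\theta_N$ are bounded in $L^2(Q_T)$ by (\ref{unif}) and converge almost everywhere to $R/\theta$. So (\ref{6.2}) yields Definition \ref{def}(iii).

Since $\epsilon(\theta)\le C\theta$, we have $\E_N\to\E$ in $L^1(0,T)$. In case (B), Definition \ref{def}(iv) follows from (\ref{5.2}) and Fatou's lemma. In case (A), we have $\E_N\le\E^0+1/N$ and
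$$
\int_0^T(\E^0-\E_N)_+dt\le h\sum_{jh\le T+1}\delta^j\le C(T+1)\,h\to0 .
$$
Hence $\E(t)=\E(0)$ for a.e.\ $t$.

\textbf{Step 5. Continuity of the director.} The bound in $L^\infty(W^{1,4})$ makes $d(t)$ uniformly H\"older continuous in $x$, with exponent $1-\frac n4$. Since $d_t\in L^r(Q_T)$ with $r>\frac65$,
$$
\|d(t)-d(t')\|_1\le C(T)|t-t'|^{1/6}.
$$
Interpolating between $L^1$ and $W^{1,4}$ gives H\"older continuity in $t$, uniformly in $x$. This proves the theorem.
\end{proof}

\end{document}
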